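# Lattice models for Weyl characters: a construction, obstructions, and a classification

Claude

*Autonomous unpublished manuscript*

## 1. Results

Let $\Phi$ be an irreducible root system with simple roots $\alpha_i$ ($i\in I$) and Weyl group $W$. Let $\lambda=\sum\lambda_i\omega_i$ be dominant, with Weyl character $\chi_\lambda$. Following Donnelly [D1], a *splitting poset* for $\chi_\lambda$ is a finite ranked poset, with covers colored by $I$ and a weight map $\mathrm{wt}$, such that:

- $\mathrm{wt}\,y=\mathrm{wt}\,x+\alpha_i$ when $y$ covers $x$ with color $i$;
- $\langle\mathrm{wt}\,x,\alpha_i^\vee\rangle=2\rho_i(x)-l_i(x)$, where $l_i(x)$ is the length of the $i$-colored component of $x$ and $\rho_i(x)$ is the rank of $x$ in it;
- $\sum_x e^{\mathrm{wt}\,x}=\chi_\lambda$.

A *modular* (or *distributive*) *model* of $\lambda$ is a splitting poset that is a diamond-colored modular (or distributive) lattice. Diamond-colored means that opposite edges of each diamond have the same color. This is the setting of [D1, §§8–9], [D2] and [DDW].

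The central problem of [D1] (Problem 4.6, a version of a problem of Stanley) asks for such lattices.

**Previous results.** Distributive models are known in the following cases.

- Every weight in type $A$ (the Gelfand–Tsetlin lattices, [D1, Theorem 8.6]) and in rank two [A].
- Multiples of a minuscule weight [P], and $m\omega_n$ in type $C_n$ [D1, Theorem 8.10].
- The weights $a\omega_1+b\omega_6$ in type $E_6$ [DDW].
- The fundamental weights of $B_n$ and $C_n$, and some further special families [D1, Table 1.1].

The same table records Donnelly's modular models for the highest root and highest short root. The only weights it lists as having no distributive model are $\omega_2$ and $\omega_3$ of $F_4$, a result of Gilliland.

Entry 10 of the table asks for modular lattices for the fundamental weights of $D_n$, and calls this "the most interesting open case". Entry 15 asks for distributive or modular lattices for arbitrary weights in types $B$, $C$, $D$, $E$.

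**New results.**

**Theorem A.** For $n\ge4$ and $1\le k\le n-1$, the $D_n$-character of $\bigwedge^k\mathbb C^{2n}$ has an explicit modular model. This model is the supporting graph of an explicit weight basis. Hence every fundamental weight of every classical root system has a modular model.

**Theorem B.** In types $D$ and $E$, the weight $\lambda$ has no modular model in either of these cases:

- (a) $\lambda_i>0$ at the branch node and at its three neighbors. This includes every regular $\lambda$.
- (b) $\lambda_i\ge2$ at the branch node and $\lambda_i=0$ at its three neighbors.

**Theorem C.** Let $\Phi$ be simply laced. A weight $\lambda\neq0$ has a distributive model if and only if it appears below.

| Type | $\lambda$ |
|---|---|
| $A_n$ | arbitrary |
| $D_n$ | $a\omega_1+b\omega_{n-1}+c\omega_n$ with $abc=0$ |
| $E_6$ | $a\omega_1+b\omega_6$ |
| $E_7$ | $a\omega_7$ |

**Theorem D.** Let $n\ge3$ and $(\lambda_{n-2},\lambda_{n-1},\lambda_n)=(0,m,0)$. Then $\lambda$ has no distributive model in type $B_n$ if $m\ge2$, nor in type $C_n$ if $m\ge3$. Moreover, all dominant weights of $\Phi$ have distributive models if and only if $\Phi$ has type $A$ or rank two.

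Theorem A solves entry 10. Theorems B–D answer entry 15 negatively for distributive models in all its types, and for modular models in types $D$ and $E$.

The new part of Theorem C is necessity. It also corrects entry 7 of [D1, Table 1.1], which announces lattices for $a\omega_1+b\omega_{n-1}+c\omega_n$ without the restriction $abc=0$.

The negative results use diamond-coloring. I do not classify the weights with distributive models in types $B$, $C$, $F_4$, and I do not decide whether modular models always exist there.

## 2. Tools

Let $Q^+$ be the monoid generated by the simple roots. The irreducible module is the quotient of a parabolic Verma module by the submodule generated by the vectors $f_i^{\lambda_i+1}v_\lambda$ with $\lambda_i>0$. This gives the following rule.

**(M)** Let $\beta\in Q^+$ have $\alpha_i$-coefficient at most $\lambda_i$ whenever $\lambda_i>0$. Then the multiplicity of $w(\lambda-\beta)$ is the number of ways to write $\beta$ as an unordered sum of positive roots not orthogonal to $\lambda$.

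Let $L$ be a modular model. Transposed covers have equal colors, so
$$\mathrm{wt}(x\vee y)+\mathrm{wt}(x\wedge y)=\mathrm{wt}\,x+\mathrm{wt}\,y.\tag{1}$$
Two elements lie in the same $J$-colored component exactly when $\mathrm{wt}(x\vee y)-\mathrm{wt}(x\wedge y)\in\mathbb Z\Phi_J$. By (1) this relation is a lattice congruence, so components are intervals (see also [D2]).

Write $E_ix$ and $F_ix$ for the top and bottom of the $i$-component of $x$. Both maps are monotone, $F_i$ preserves joins, and $\mathrm{wt}\,F_ix=s_i\,\mathrm{wt}\,E_ix$.

If $w\alpha_j>0$ for all $j\in J$, define the *face*
$$L(w,J)=\{x:\mathrm{wt}\,x\in w(\lambda-\mathbb Z\Phi_J)\}.$$

**Lemma 1.** Faces are sublattices. The face $L(e,J)$ is a model of the restriction of $\lambda$ to $\Phi_J$. If $s_iw>w$ and both faces are defined, then $F_i:L(w,J)\to L(s_iw,J)$ is an isomorphism with inverse $E_i$. Hence there is an isomorphism $\Theta_w:L(e,J)\to L(w,J)$ acting on weights by $w$.

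*Proof.* The face is the set where the functional $\xi=w\sum_{k\notin J}\omega_k^\vee$ is maximal. It is therefore a sublattice by (1). For $w=e$ it is the top $J$-component, which has the required character.

If $s_iw>w$, then $w^{-1}\alpha_i$ is a positive root outside $\Phi_J$, so $\xi(\alpha_i)>0$. Thus every element of $L(w,J)$ is the top of its $i$-component. Likewise every element of $L(s_iw,J)$ is a bottom. So $F_i$ and $E_i$ are inverse monotone maps. ∎

The *vertex* $x_w$ is the unique element of weight $w\lambda$. The *edge* $L(w,\{k\})$, of *type* $k$, is a chain of $\lambda_k$ steps from $x_w$ to $x_{ws_k}$. Each element of an edge is the only one of its weight.

Fix a vertex $v=x_w$. The *deviation* of $x$ is $\mathrm{dev}\,x=\mathrm{wt}\,v-\mathrm{wt}\,x\in wQ^+$. It vanishes only for $x=v$, and
$$\mathrm{dev}\,x=\mathrm{dev}(x\vee v)+\mathrm{dev}(x\wedge v).$$
Call a pair $(u,d)$ *compatible* at $v$ if $u=x\vee v$ and $d=x\wedge v$ for some $x$.

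**Lemma 2.** If $(u,d)$ is compatible and $d\le d'\le v\le u'\le u$, then $(u',d')$ is compatible.

*Proof.* Use the element $(x\wedge u')\vee d'$ and the modular law. ∎

The next lemma is used for both constructions.

**Lemma 3.** Let $R$ be a diamond-colored modular lattice with a weight map that increases by $\alpha_i$ along $i$-covers. Let $L$ be a finite sublattice with character $\chi_\lambda$. Suppose that each nonempty intersection of $L$ with an $i$-component of $R$ has these properties: its top and bottom have weights related by $s_i$, and are joined in $L$ by a chain of $R$-covers. Then $L$ is a model.

*Proof.* Following a reduced word for $w_0$ gives a chain of $R$-covers in $L$ from weight $\lambda$ to weight $w_0\lambda$. It joins the top and bottom of $L$. Since $L$ is graded, every cover of $L$ is then an $R$-cover. So the stated intersections are the $i$-components of $L$, and the condition on $2\rho_i-l_i$ follows. ∎

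## 3. Proof of Theorem A

The lattice built from a tree below is of the kind studied by Hirai [H]. The operators are suggested by skew Howe duality and the calculus of $\mathfrak{sl}_2$-webs [CKM]. Everything needed is verified directly.

### The lattice

Let $T$ be the tree with vertices $0^+,0^-,1,2,3,\dots$, in which the leaves $0^\pm$ are joined to $1$ and each $r\ge1$ is joined to $r+1$. Give the product graph $T\times\mathbb Z$ its metric $d$, and call the second coordinate the height. Order it by
$$(v,h)\le(v',h')\iff d_T(v,v')\le h'-h.$$

Each of its two bipartition classes is a modular lattice. Indeed, let $(v,h)$ and $(v',h')$ be incomparable elements of one class, and put $\ell=d_T(v,v')$. Let $z$ be the point of the geodesic from $v$ to $v'$ at distance $(\ell+h'-h)/2$ from $v$. For every $u\in T$, the point $z$ lies on the geodesic from $u$ to $v$ or on that from $u$ to $v'$. It follows that $(z,(h+h'+\ell)/2)$ is the join. Dually the meet has height $(h+h'-\ell)/2$. So height is a modular rank function.

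For $h\equiv k\pmod 2$, let $A(h)$ be the point of height $h$ over the leaf with sign $(-1)^{(h-k)/2}$. Let $B(h)$ be the point of height $h$ over the other leaf. The points $A(h)$ form a chain, as do the points $B(h)$.

Let $L$ be the set of tuples $(p_0,\dots,p_{n-2};a,b)$ with $a\equiv b\equiv k\pmod 2$ and
$$p_0=(n-k,0),\quad d(p_{j-1},p_j)=1,\quad d(p_{n-2},A(a))\le2,\quad d(p_{n-2},B(b))\le2.$$
Order $L$ componentwise. Give the coordinate $p_j$ color $j$, the coordinate $b$ color $n-1$, and the coordinate $a$ color $n$.

Let $\tau$ raise heights by one. Then $d(p,p')\le r$ is equivalent to the two inequalities $p\le\tau^rp'$ and $p'\le\tau^rp$. Hence $L$ is a sublattice of a product of modular lattices.

The last two conditions force $|a-b|\le2$. In that case $A(a)$ and $B(b)$ have a unique common neighbor $p_{n-1}$, of height $(a+b)/2$. The two conditions say exactly that $p_{n-2}$ is adjacent to $p_{n-1}$. Thus $L$ has two descriptions:

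- as $n$-step walks $p_0,\dots,p_{n-1},A(a)$, called *$A$-walks*;
- as $n$-step walks $p_0,\dots,p_{n-1},B(b)$, called *$B$-walks*.

Put $\mathrm{wt}=\sum\mu_j\varepsilon_j$, where $\mu_j$ is the change in height at step $j$ of the $A$-walk. Using the $B$-walk instead negates $\mu_n$, which exchanges $\alpha_{n-1}$ and $\alpha_n$. A cover of color $i$ in the product adds $\alpha_i$.

### The character

Let $N_r(v)$ count the $r$-step walks in $T$ from $v$ to a fixed leaf. If $\mu\in\{0,\pm1\}^n$ has $r$ zeros, then $N_r(n-k)$ elements have weight $\mu$.

Define $g_r(0)=N_r(0^+)+N_r(0^-)$ and $g_r(\pm s)=N_r(s)$ for $s\ge1$. This function satisfies the recursion and initial condition for simple walks on $\mathbb Z$. Therefore
$$N_r(n-k)=\binom{r}{(r-n+k)/2},$$
which is the multiplicity of $\mu$ in $\bigwedge^k\mathbb C^{2n}$.

### The action

Let $m(v)=1$ on the leaves and $m(v)=2$ elsewhere. For adjacent $v,u$, put $c_{vu}=\sqrt{m(u)/m(v)}$. Then
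$$\sum_u c_{vu}^2=2,\qquad c_{vu}c_{uv}=1.$$
Write $U$ and $D$ for steps up and down, and $H$ or $H_{vu}$ for a step in $T$. For $j\le n-1$, let $e_j$ act on steps $j,j+1$ of the $A$-walk by
$$HU\mapsto UH,\qquad DH\mapsto HD,\qquad DU\mapsto\sum_u c_{vu}H_{vu}H_{uv},\qquad H_{vu}H_{uv}\mapsto c_{vu}\,UD.$$
Here $v$ is the current vertex of $T$, and all other pairs of steps go to zero. Define $e_n$ by the same rule on the last two steps of the $B$-walk. Let $f_j$ be the transpose of $e_j$, and let $h_j$ act by $\langle\mathrm{wt},\alpha_j^\vee\rangle$.

Fixing all coordinates except the one of color $j$ leaves one of three posets:

- a point;
- a two-element chain;
- a lattice of length two, with bottom $DU$ and top $UD$.

In each case $s_j$ exchanges the weights of the top and bottom. By Lemma 3, $L$ is a modular model. Its $j$-covers are exactly the nonzero entries of $e_j$. The same list, together with $\sum_u c_{vu}^2=2$, gives $[e_j,f_j]=h_j$.

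Next we check $[e_i,f_j]=0$ for $i\ne j$. Operators acting on disjoint pairs of steps commute. So do operators of colors $n-1$ and $n$: given $p_{n-2}$, the coordinates $a$ and $b$ vary independently, and the coefficients depend only on $p_{n-2}$.

Up to transposition, it remains to compare $e_jf_{j+1}$ and $f_{j+1}e_j$ on three consecutive steps of a walk. Both vanish unless the middle step is the only $U$. In the four remaining cases both give
$$H_{vu}UH_{uy}\mapsto\delta_{vy}c_{vu}\,UDU,\qquad DUD\mapsto\sum_u c_{vu}H_{vu}DH_{uv},$$
$$DUH\mapsto HDU,\qquad HUD\mapsto UDH.$$
The last two use $c_{vu}c_{uv}=1$.

The relations involving $h_j$ follow from the weights. The Serre relations are automatic in finite dimension. Indeed, if $(\mathrm{ad}\,e_i)^{1-a_{ij}}e_j$ were nonzero, it would be an $\mathfrak{sl}_2$ lowest weight vector of positive weight. So we have a representation with the character of $\bigwedge^k\mathbb C^{2n}$ and with supporting graph $L$.

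The other classical fundamental weights are covered by the previous results in §1. ∎

## 4. Proof of Theorem B

By Lemma 1 we may take $\Phi=D_4$. Label the branch node $0$ and the leaves $1,2,3$. Suppose $L$ is a modular model.

### Case (a)

For a leaf $i$, consider the vertices $p_i=x_{s_i}$ and $q_i=x_{s_is_0}$ of the face $L(e,\{0,i\})$. Each has one upper and one lower neighbor along the edges of this face. Call the vertex *open* if these two neighbors are compatible at it.

**Claim 1. For each leaf $i$, either $p_i$ or $q_i$ is open.**

By (M), two elements $x,x'$ have weight $\mathrm{wt}\,q_i+\alpha_i=s_is_0(\lambda-\alpha_0-\alpha_i)$. If one of them is not above $q_i$, then its join and meet with $q_i$ have deviations $s_is_0\alpha_0$ and $s_is_0\alpha_i$. In that case $q_i$ is open.

Otherwise both cover $q_i$ with color $i$. Comparing colors gives $x=q_i\vee F_0x$, and likewise for $x'$. Suppose both were at most $p_i$. Then $F_0x$ and $F_0x'$ would lie in the interval $[F_0q_i,F_0p_i]$, which is an edge and hence a chain. This would make $x$ and $x'$ comparable.

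So we may assume $x\not\le p_i$. Then $x\wedge p_i=q_i$, and $x\vee p_i$ is the upper neighbor of $p_i$. By Lemma 2, $p_i$ is open.

**Claim 2. At most one $q_i$ is open.**

Suppose $q_1$ and $q_2$ are open. Put $w=s_1s_2s_0$ and $v=x_w$. Let $u,d_1,d_2$ be the edge neighbors of $v$ with deviations
$$w\alpha_0=-\alpha_0-\alpha_1-\alpha_2,\qquad w\alpha_1=\alpha_0+\alpha_2,\qquad w\alpha_2=\alpha_0+\alpha_1.$$
Applying $\Theta_{s_2}$ and $\Theta_{s_1}$ shows that $(u,d_1)$ and $(u,d_2)$ are compatible at $v$. Let $y_1,y_2$ be elements witnessing this. Also $d_1\vee d_2=v$, because $d_1,d_2$ are distinct lower covers of $v$ in $L(w,\{1,2\})$.

By (M), exactly four elements have deviation $\alpha_0=w(\alpha_0+\alpha_1+\alpha_2)$. We exhibit five.

- We have $y_1\vee y_2=u$. So $y_1\wedge y_2$ has deviation $\alpha_0$, and its meet with $v$ is $d_1\wedge d_2$.
- Choose $c_i$ with $d_i<c_i<v$, for $i=1,2$. Each has deviation $\alpha_0$, since $\alpha_1,\alpha_2\notin wQ^+$. They are distinct because $d_1\vee d_2=v$.
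- Covers in $L(s_2,\{0,1\})$ add $\alpha_1$ or $\alpha_0+\alpha_2$, and $-\alpha_0-\alpha_2\notin wQ^+$. So some $u_1\in[v,u]$ has deviation $-\alpha_1$. Similarly some $u_2\in[v,u]$ has deviation $-\alpha_2$. By Lemma 2, the pairs $(u_2,d_1)$ and $(u_1,d_2)$ are compatible, giving two more elements.

These five elements have distinct meets with $v$. This proves Claim 2.

The order dual of $L$ is also a model of $\lambda=-w_0\lambda$. Its top $\{0,i\}$-face is $L(w',\{0,i\})$ with $w'=w_0s_is_0s_i$, and its vertex $q_i$ is $\Theta_{w'}(p_i)$. So Claim 2 also shows that at most one $p_i$ is open. With three leaves, this contradicts Claim 1.

### Case (b)

Let $\lambda=m\omega_0$ with $m\ge2$, and let $v$ have weight $m\alpha_0$. Put $\delta=\alpha_0+\alpha_1+\alpha_2+\alpha_3$ and $\{i,j,k\}=\{1,2,3\}$. Call $\langle\mathrm{dev}\,x,\alpha_0^\vee\rangle$ the *level* of $x$. It is positive for $x\neq v$.

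The elements of level one are the edge neighbors of $v$. Their deviations are $-\alpha_i$, $-\delta$, $\alpha_0+\alpha_i$ and $\delta+\alpha_0$. Call the first three $u_i$, $u$ and $d_i$. By (M), five elements have deviation $\alpha_0$. We exhibit six.

Choose $c_i$ with $d_i<c_i<v$. Each has deviation $\alpha_0$. If $c_i=c_j$, then $d_i\wedge d_j$ has level zero, which is impossible. This gives three elements.

By (M), two elements have deviation $-\alpha_j-\alpha_k$. One is $x'=u_j\vee u_k$. Suppose the other, $x$, also lies above $v$, say covering $u_j$. Then $x\vee E_jv$ and $x'\vee E_jv$ both have weight $m(\alpha_0+\alpha_j)+\alpha_k$, which has multiplicity one. So they coincide. A chain from $u_j$ to this element has one step of color $k$. But the element lies above $x\vee x'$, which is two such steps above $u_j$, a contradiction.

Hence $x$ is incomparable with $v$, and so $(u,d_i)$ is compatible.

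The face $L(s_js_k,\{0,i\})$ contains $v$ and $u$, and its covers add $\alpha_i$ or $\delta-\alpha_i$. A cover of $v$ of the second kind would have level zero. So $u_i\le u$, and $(u_i,d_i)$ is compatible by Lemma 2. This gives three more elements. ∎

## 5. Columns in a distributive model

From now on, identify a distributive model $L$ with the order ideals of a colored poset $P$, ordered by reverse inclusion [D1, §3]. Elements of $P$ are *cells*. The *content* of a set of cells is the sum of the simple roots of their colors, so $\mathrm{wt}\,x=\lambda-\mathrm{content}(x)$.

The map $F_i$ adds every cell of color $i$ whose predecessors of other colors are already present. It preserves intersections.

**Lemma 4.** The poset $P$ is partitioned into *columns* $P_{k,t}$, for $k\in I$ and $1\le t\le\lambda_k$, with these properties.

1. The $t$-th step of an edge of type $k$ adds only cells of $P_{k,t}$. Each $\Theta_w$ replaces each cell by a set of cells in the same column.
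2. The set $x_w\cap P_{k,t}$ depends only on $\nu=w\omega_k$. Call it $[\nu]$. It has content $\omega_k-\nu$, and its part of color $i$ depends only on the $W_{I\setminus i}$-orbit of $\nu$.
3. Suppose $w\alpha_k=\alpha_j$ is simple, so that the edge $L(w,\{k\})$ adds single cells $p_1,p_2,\dots$. Then $p_1<p_2<\cdots$. For $i\ne j$, the cells of color $i$ in the $t$-th step of $L(s_iw,\{k\})$ lie above $p_t$ if $s_iw>w$, and below $p_t$ otherwise.

*Proof.* As a lattice embedding into a lattice of sets, $\Theta_w$ has the form $x\mapsto x_w\cup\bigcup_{p\in x}B_p$, with the sets $B_p$ disjoint.

A reduced word for $w$ gives a path of edges from $\varnothing$ to $x_w$. Let $S_{k,t}(w)$ be the union of the $t$-th steps of its edges of type $k$. We show that this set is independent of the word. By the braid relations and the form of $\Theta_w$, it suffices to compare the two boundary paths of $L(e,\{k,l\})$.

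The edges of type $k$ in that face start at $e,s_l,s_ks_l,\dots$ and lie alternately on the two paths. Each is the image of the previous one under $F_l$ or $F_k$, alternately. Let $B_1,\dots,B_h$ be their $t$-th steps. Then $B_r$ and $B_{r+1}$ have the same cells of color $k$ for odd $r$, and the same cells of color $l$ for even $r$. Each of $B_1$ and $B_h$ has only the color it shares with its neighbor. So the odd-indexed and even-indexed sets have the same union.

Put $P_{k,t}=S_{k,t}(w_0)$. Every reduced word extends to one for $w_0$, so $x_w\cap P_{k,t}=S_{k,t}(w)$. Statements 1 and 2 follow, using also that $x_w$ and $x_{s_jw}$ differ only in color $j$.

In statement 3, the cells form a chain because weights on an edge have multiplicity one. A cell that enters $F_ix$ when $p_t$ is added to $x$ must lie above $p_t$. The argument for $E_i$ is dual. ∎

## 6. Proof of Theorem C

### 6.1 Sufficiency

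Type $A$ is known. Every other listed weight is $a\omega+b\omega'$ with $\omega,\omega'$ minuscule. We give a proof for completeness.

Let $(\eta_t)$ consist of $a$ copies of $\omega$ followed by $b$ copies of $\omega'$. Let $L$ be the set of tuples $(\nu_t)=(w_t\eta_t)$ with $w_1\le\dots\le w_{a+b}$ in Bruhat order. Standard monomial theory, in the form given in [L], states that $\sum_L e^{\sum\nu_t}=\chi_\lambda$.

Each orbit $W\eta_t$ is a diamond-colored distributive lattice [P]. A tuple lies in $L$ exactly when both blocks increase in Bruhat order and the minimal lift of $\nu_a$ is at most the maximal lift of $\nu_{a+1}$. The last condition can be written both as $f(\nu_a)\le\nu_{a+1}$ and as $\nu_a\le g(\nu_{a+1})$, with $f$ and $g$ monotone. So $L$ is a sublattice of the product.

Replace $w_t$ by $\min(w_t,s_iw_t)$ for $t\le r$, and by $\max(w_t,s_iw_t)$ for $t>r$. By the lifting property this is again a Bruhat chain. Varying $r$ verifies the hypothesis of Lemma 3, for the reverse of Bruhat order.

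### 6.2 Only minuscule nodes occur

Let $L$ be a distributive model in type $D$ or $E$. Label the branch node $0$ and its neighbors $1,2,3$. Take $w$ such that $\beta_j=w^{-1}\alpha_j$ is positive for $0\le j\le3$. Put $\mu_j=\langle\lambda,\beta_j^\vee\rangle$ and $\sigma=\mu_1+\mu_2+\mu_3$. We show that $\mu_0=0$.

For $\{i,j,k\}=\{1,2,3\}$, put $Y_i=F_0F_jF_kF_0x_w$. Since $F_0$ preserves intersections,
$$Y_i\cap Y_j=F_0F_kF_0x_w,\qquad Y_1\cap Y_2\cap Y_3=F_0x_w.$$
All three $Y_i$ lie in $Y=F_0F_1F_2F_3F_0x_w$. These ideals are vertices, so their numbers of cells of color $0$ outside $x_w$ can be read from their weights:

| Ideal | $Y_i$ | $Y_i\cap Y_j$ | $Y_1\cap Y_2\cap Y_3$ | $Y$ |
|---|---|---|---|---|
| Cells | $2\mu_0+\mu_j+\mu_k$ | $\mu_0+\mu_k$ | $\mu_0$ | $3\mu_0+\sigma$ |

Inclusion–exclusion gives $4\mu_0+\sigma\le3\mu_0+\sigma$, so $\mu_0=0$. Thus $\lambda_k=0$ for every $k$ in the support of $\beta_0$. We now show that every non-minuscule node $k$ lies in such a support.

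If $k$ is not an end node, use the Weyl group of the arm containing it. We can make $\beta_0$ the sum of the simple roots from $0$ to $k$, and the root for that arm the next simple root. The other two roots stay fixed.

The remaining nodes are node 2 in $E_6,E_7,E_8$, node 1 in $E_7,E_8$, and node 8 in $E_8$. For each, the corresponding fundamental weight of a subdiagram of type $E$ is its highest root $\theta$. Conjugate the $D_4$ subsystem within that subdiagram so that it contains $\theta$, and let $\beta_0,\dots,\beta_3$ be its positive base. Then $\theta$ is its highest root, so $\langle\theta,\beta_0^\vee\rangle=1$. Hence $\alpha_k$ occurs in $\beta_0$.

### 6.3 Three end nodes are impossible in $D_n$

Suppose $\lambda_K>0$ exactly at the three end nodes $K$. For a set $A$ of nodes, write $\alpha_A=\sum_{i\in A}\alpha_i$.

**Elements as tuples.** In a minuscule poset each color class is a chain. Ideals with equally many elements of color $i$ therefore have $W_{I\setminus i}$-conjugate weights. By Lemma 4(2), each column can be identified with the minuscule poset so that $[\nu]$ is the ideal of weight $\nu$. By Lemma 4(3), the order of $P$ contains the covers of that poset, and the copies of a cell increase with $t$.

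So an element of $L$ is a tuple with one weight from $W\omega_K$ in each column of type $K$. Call a pair of entries in two columns *allowed* if it occurs in some element of $L$. Being an ideal is a condition on pairs of cells. Hence a tuple lies in $L$ if and only if all its pairs are allowed.

Vertices show that all pairs $(w\omega_K,w\omega_{K'})$ are allowed. Edges show that $(\nu-\beta,\nu)$ is allowed in columns $t<t'$ of the same type, when $\beta$ is a positive root.

**Two end nodes.** Let $J$ be the path from $K$ to $K'$, with $r\ge3$ nodes. On a face $L(w,J)$, entries of type $K$ range over a chain of decreasing weights $\nu_0,\dots,\nu_r$. Entries of type $K'$ range over $\nu'_0,\dots,\nu'_r$.

The pair $(\nu_p,\nu'_q)$ occurs at a vertex unless $p+q=r$. If $p+q=r$ and $pq\ne0$, it occurs in a union of two vertices. So only $(\nu_0,\nu'_r)$ and $(\nu_r,\nu'_0)$ can fail to be allowed.

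An element of weight $\lambda-\alpha_J$ differs from the top only in the first columns, where it has entries $(\nu_p,\nu'_{r-p})$. By (M), exactly $r$ of these $r+1$ tuples occur. Write $K\prec K'$ if the one with $p=0$ occurs. Exactly one of $K\prec K'$ and $K'\prec K$ holds.

**Claim.** If $K\prec K'$, then in every face $L(w,J)$ the pair $(\nu_0,\nu'_r)$ is allowed whenever its $K'$-column is first or its $K$-column is last.

By Lemma 4(1) it suffices to work in the top face, where the first case is the definition. At the bottom vertex of this face, the same count shows that we can put either $\nu_0$ in the last $K$-column or $\nu'_0$ in the last $K'$-column. The former proves the claim.

Suppose the latter holds. Start at the vertex with entries $(\nu_1,\nu'_1)$ and change one column of each type, to $(\nu_p,\nu'_{r-p})$. Use the first column when the index increases and the last when it decreases. All pairs are allowed for all $r+1$ values of $p$. But these tuples have a common weight conjugate to $\lambda-\alpha_J$, of multiplicity $r$. This proves the claim.

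**Three end nodes.** Partition the diagram into connected parts, each containing an end node. There are $2n-5$ such partitions with three parts, $n-1$ with two parts, and one with a single part. By (M), the weight $w(\lambda-\alpha_I)$ has multiplicity $3n-5$.

A *labeled partition* assigns each part to one of its end nodes. Let $A_K$ be the part assigned to $K$, possibly empty. There are $(2n-5)+2(n-1)+3=4n-4$ labeled partitions.

Each one defines a tuple of weight $w(\lambda-\alpha_I)$. Start from $x_w$, and for each $K$ change one column of type $K$ to $w(\omega_K-\alpha_{A_K})$. Use the first column if $w\alpha_{A_K}>0$ and the last otherwise.

For $w=e$, every element of this weight is such a tuple. If one with $K\in A_{K'}$ lies in $L$, intersecting it with the bottom of $L(e,J)$ shows that $K\prec K'$. So at most one labeling of each partition occurs. By the count, the one-part partition must occur. Hence $\prec$ is a total order $K_1\prec K_2\prec K_3$.

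Now choose $w$ and a strictly dominant $\xi$ so that $\varphi(A)=\langle w\alpha_A,\xi\rangle$ satisfies
$$\varphi(K_1)=4,\qquad\varphi(K_2)=-2,\qquad\varphi(K_3)=1,$$
with very small generic values on the other nodes. This is possible because every regular vector is conjugate to a strictly dominant one.

In each tuple, entries of the same type form allowed pairs. Entries of types $K\prec K'$ have inner product $\langle\omega_K,\omega_{K'}\rangle$, and so occur at a vertex, with one exception. The exception is the pair $(w(\omega_K-\alpha_{A_K}),\,w(\omega_{K'}-\alpha_{A_{K'}}))$ when $S=A_K\cup A_{K'}$ is connected and contains $K$ and $K'$. There are $2+2+(n-2)=n+2$ such triples $(K,K',S)$.

Reflections in $S\setminus J$ fix $\omega_K$ and $\omega_{K'}$, and carry the splittings of $J$ to those of $S$. So the $r+1$ splittings $S=A_K\sqcup A_{K'}$ give the pairs $(\nu_p,\nu'_{r-p})$ of one face.

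The splitting with smallest $\varphi(A_K)$ gives $(\nu_0,\nu'_r)$. It has $\varphi(A_K)\le0\le\varphi(A_{K'})$, so it is allowed by the Claim. Only the splitting with largest $\varphi(A_K)$ can fail. It determines the labeled partition, so each triple excludes at most one tuple.

Two of these exclusions are repeated.

- For $(K_1,K_2,I)$, the values of $\varphi(A_{K_1})$ are near $0,4,5,3$. The maximizing set $S'$ contains $K_1$ and $K_3$ but not $K_2$. For $(K_1,K_3,S')$, the values are near $0,4,5$, so the same tuple is excluded.
- For $(K_1,K_3,I)$, the values are near $0,4,2,3$. At the maximum, $S''=A_{K_3}$ contains $K_2$ and $K_3$ but not $K_1$. For $(K_2,K_3,S'')$, the values are near $0,-2,-1$, so the same tuple is excluded.

Therefore at least $(4n-4)-n=3n-4$ tuples lie in $L$. This exceeds the multiplicity $3n-5$. ∎

## 7. Proof of Theorem D

By Lemma 1 we may assume rank three and $\lambda=m(\varepsilon_1+\varepsilon_2)$. Put $\kappa=2$ for $B_3$ and $\kappa=1$ for $C_3$, so that $\kappa\alpha_3=2\varepsilon_3$. Write $2\bar3$ for $\varepsilon_2-\varepsilon_3$, and so on. Write $x_\nu$ for the vertex of weight $m\nu$. Two vertices are joined by an edge when they share a letter.

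The $W_{I\setminus i}$-orbits on these twelve weights are the level sets of the $\alpha_i$-coefficient, and consecutive levels are joined by $s_i$. By Lemma 4(2), each column consists of cells $a_1,a_2$ of color 1, cells $b_1,\dots,b_4$ of color 2, and blocks $c_1,c_2$ of $\kappa$ cells of color 3, with
$$[12]=\varnothing,\quad[13]=b_1,\quad[23]=b_1a_1,\quad[1\bar3]=b_1c_1,\quad[2\bar3]=b_1a_1c_1,\quad[1\bar2]=b_1c_1b_2,$$
$$[2\bar1]=[2\bar3]b_2a_2,\quad[3\bar2]=[2\bar3]b_2b_3,\quad[3\bar1]=[3\bar2]a_2,\quad[\bar3\bar2]=[3\bar2]c_2,\quad[\bar3\bar1]=[3\bar1]c_2.$$

Superscripts will denote columns. By Lemma 4(3), the cells $a_r^t$ and $b_r^t$ increase with $t$. Apply the same statement to the edges $12\to13$, $1\bar3\to1\bar2$, $1\bar3\to2\bar3$ and $\bar3\bar1\to\bar2\bar1$. Within each column it gives
$$b_1<c_1<b_2<a_2,\qquad b_1<a_1<b_3,\qquad c_2<b_4.$$

Let $\langle\nu|\nu'|\nu''\rangle$ be the set with $[\nu]$ in column 1, $[\nu'']$ in column $m$, and $[\nu']$ in the columns between. Put
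$$X=\langle\bar3\bar1|2\bar3|12\rangle,\qquad X'=\langle2\bar1|2\bar3|1\bar3\rangle.$$

**Step 1: $a_1^m\not<a_2^1$.** By (M), exactly $2+\kappa$ ideals have deviation $\alpha_2$ from $x_{2\bar3}$. An ideal of this weight that contains $x_{2\bar3}$ lies in $F_2x_{2\bar3}=x_{3\bar2}$. So it adds $b_2^1$ or $b_3^1$.

Any other such ideal is determined by its union and intersection with $x_{2\bar3}$. Their deviations are roots, and the corresponding weights have multiplicity one. The possibilities are $X$, $X'$ and, in type $B_3$, one ideal $X''$ with deviations $\varepsilon_2$ and $-\varepsilon_3$.

So $X$ or $X'$ is an ideal. Both contain $a_2^1$ and omit $a_1^m$.

**Step 2: $Y=\langle2\bar1|23|12\rangle$ is an ideal.** The set $\langle3\bar2|23|13\rangle$ is the union of the edge elements $\langle3\bar2|13|13\rangle$ and $\langle23|23|13\rangle$. Together with Step 1, this shows that $a_1^m$ can be removed from the edge element $\langle3\bar1|23|23\rangle$.

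So $\langle23|23|13\rangle$ and $\langle3\bar1|23|23\rangle$ are compatible at $x_{23}$, inside $L(s_2s_1,\{2,3\})$. The isomorphism $E_2$ fixes $x_{23}$ and sends them to $\langle23|23|12\rangle$ and $\langle2\bar1|23|23\rangle$. Their compatibility says that $Y$ is an ideal.

**Step 3: $b_1^m\not<b_3^1$.** Consider the ideals $x$ with deviation $\alpha_3-\alpha_1$ from $v=x_{23}$. None is comparable with $v$.

*Type $B_3$.* By (M) there are two. So both decompositions $(\varepsilon_3-\varepsilon_1)+\varepsilon_2$ and $(\varepsilon_2-\varepsilon_1)+\varepsilon_3$ of the deviation occur. For the first, $x$ omits $b_1^m$, and $x\setminus v$ has content $\alpha_2+\alpha_3$. Each $b_2^t$ and $b_4^t$ lies above two cells of color 3. So the new cell of color 2 is $b_3^1$, as required. Also $x_{2\bar3}\cup(x\cap x_{3\bar2})=x_{2\bar3}\cup\{b_3^1\}$ is an ideal.

*Type $C_3$.* By (M), two ideals have deviation $\alpha_3$ from $v$. They are $Y$ and $v\cup\{c_1^1\}$. No ideal has deviation $\alpha_1$ or $\alpha_2$. So $c_1^1$ is the unique minimal cell outside $v$, and it is the only cell of color 3 in $x$.

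Suppose $b_1^m<b_3^1$. If $x\setminus v$ has a cell of color 2, then $x$ omits $b_1^m$ and hence every $b_3^t$. So $x\setminus v$ is a nonempty initial segment of $c_1^1<b_2^1<a_2^1$. This segment determines the content of $v\setminus x$, and so determines $x$. There are thus at most three such ideals, whereas (M) gives four when $m\ge3$.

**Step 4: $X$ is an ideal.** The predecessors of $b_3^1$ lie in $\langle3\bar2|13|13\rangle$. By Steps 2 and 3,
$$Z=Y\cup\{b_3^1\}=\langle3\bar1|23|12\rangle$$
is an ideal. It satisfies $E_3Z=Z$, so $F_3$ adds $\langle\mathrm{wt}\,Z,\alpha_3^\vee\rangle=\kappa(m-1)$ cells. These lie in $F_3\langle3\bar1|23|23\rangle=\langle\bar3\bar1|2\bar3|2\bar3\rangle$, and they avoid $c_1^m$ because $b_1^m\notin Z$. Hence $F_3Z=X$.

By Lemma 2, $X'$ is also an ideal. So is $x_{2\bar3}\cup\{b_2^1\}=x_{2\bar3}\cup\langle1\bar2|1\bar3|1\bar3\rangle$.

**Step 5: the contradiction for $B_3$.** On the face with $\varepsilon_3$-coordinate $-m$, covers have content $\varepsilon_1-\varepsilon_2$ or $\varepsilon_2$. Only the latter can be added at $x_{2\bar3}$, since no weight has a coordinate exceeding $m$ in absolute value. So an element of deviation $\varepsilon_2$ lies between $x_{2\bar3}$ and $X\cup x_{2\bar3}$.

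In the same way, the face with $\varepsilon_2$-coordinate $m$ gives an element of deviation $-\varepsilon_3$ between $x_{2\bar3}$ and $X\cap x_{2\bar3}$. By Lemma 2, $X''$ exists. All five possibilities in Step 1 therefore occur, but the multiplicity is four.

**Step 6: the contradiction for $C_3$.** The three ideals of Step 4 exhaust the weight considered in Step 1. So $x_{2\bar3}\cup\{b_3^1\}$ is not an ideal.

Exactly three ideals have deviation $\alpha_1$ from $x_{1\bar2}$. They are:

- $x_{1\bar2}\cup\langle23|13|13\rangle$;
- $\langle\bar3\bar2|1\bar2|13\rangle=(X\cap\langle\bar3\bar2|1\bar2|1\bar2\rangle)\cup\langle1\bar2|1\bar2|13\rangle$;
- $\langle3\bar2|1\bar2|1\bar3\rangle$, obtained from the previous one by Lemma 2.

So $x_{1\bar2}\cup\{a_2^1\}$ is not an ideal.

Finally, let $z$ be an ideal of content $\alpha_1+2\alpha_2+\alpha_3$. By Step 3 its cell of color 3 is $c_1^1$. It contains no $b_3^t$, since otherwise $z\cup x_{2\bar3}=x_{2\bar3}\cup\{b_3^1\}$. It contains no $a_2^t$, since otherwise $z\cup x_{1\bar2}=x_{1\bar2}\cup\{a_2^1\}$. So $z$ consists of $b_1^1,a_1^1,c_1^1$ and one of $b_1^2,b_2^1$. This gives at most two ideals, but (M) requires three.

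This proves the first assertion. For the second, Lemma 1 passes the $B_3$ obstruction to $F_4$, and Theorem C handles types $D$ and $E$. Models exist in type $A$ and in rank two by the results cited in §1. ∎
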